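\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\X}{\mathfrak X}

\title{The Schur--Zassenhaus Theorem\\ for Left Ideals of Finite Skew Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every normal Hall subgroup of the additive group of a finite
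skew brace has a sub-skew brace complement, with no assumption on the
multiplicative group. More generally, if the additive group is
$\pi$-separable, then every left ideal which is a Hall $\pi'$-subgroup has a
complement, and this can be chosen to contain any given left ideal of
$\pi$-order. We decide exactly when the complements are conjugate, and show by
examples that the theorem fails without $\pi$-separability, and also for Hall
sub-skew braces in place of left ideals. Finally, Hall's existence theorem for
a set of primes $\pi$ holds in all finite skew braces with $\pi$-separable (or
soluble) additive group if and only if $\pi\cap\{2,3,7\}$ is neither $\{2,3\}$
nor $\{2,7\}$.
\end{abstract}

\noindent{\it Mathematics Subject Classification \textnormal{(2020)}}: Primary
16T25; Secondary 20D20, 20D40, 20N99

\smallskip
\noindent{\it Keywords}: skew brace; left ideal; Schur--Zassenhaus Theorem;
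Hall subgroup; trifactorised group

\section{Introduction}

The theorem of Schur and Zassenhaus says that a finite group splits over each
of its normal Hall subgroups, and that the complements form one conjugacy
class. A skew brace $B$ carries two group structures, so there is more than
one normality condition under which to look for an analogue.

The strongest such condition is that of being an ideal. After partial results
of Rathee and Yadav \cite{RY}, Damele \cite{DamSZ} and Ferrara and Trombetti
\cite{FT} proved that Hall ideals have sub-skew brace complements. By
\cite[Theorem 2.2]{FT}, the complement may even be required to contain a
prescribed left ideal of order prime to that of the ideal. Hall
$\pi$-sub-skew braces are also known to exist if $\pi$ consists of one prime,
or if both groups of $B$ are soluble \cite{Truman}, and more generally if
$(B,\circ)$ and the associated trifactorised group satisfy the full Sylow
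theorem for $\pi$ (see \cite{BPP}). In all these results the Hall subgroups of
$(B,\circ)$ are supplied from the outset by the hypotheses.

Here we remove every hypothesis on the multiplicative group. We prove that
\emph{if $(B,+)$ is $\pi$-separable, then every left ideal which is a Hall
$\pi'$-subgroup has a sub-skew brace complement containing any prescribed left
ideal of $\pi$-order} (see Theorem~\ref{main}). This applies to all normal
Hall subgroups of the additive group of an arbitrary finite skew brace, and to
all Hall left ideals when the additive group is soluble (see
Corollary~\ref{normal}). We also settle the conjugacy of the complements in
each of the two groups, a matter left aside in \cite{DamSZ} (see
Theorem~\ref{conj}).

The difficulty is that $(B,\circ)$ need not be $\pi$-separable. Indeed, Di
Matteo, Ferrara and Trombetti \cite{DFT} have disproved Byott's conjecture that
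solubility passes from $(B,+)$ to $(B,\circ)$. As a preliminary step, we show
that only a composition factor $\PSL_2(7)$ can cause trouble. This step relies
on the classification of finite simple groups, and is close to the work of
Baumeister \cite{Bau} on factorisations of primitive groups and of Byott
\cite{Byott} on transitive subgroups of holomorphs. The decisive step is then
a count of fixed points: the two ways in which $\PSL_2(7)$ could prevent the
existence of a complement would force $28$ or $8$ to be a square. As a
by-product, $(B,\circ)$ is soluble whenever $(B,+)$ is soluble and has a Sylow
$3$-subgroup which is a left ideal (see Corollary~\ref{three}). A related
obstruction was found by Damele \cite[Proposition 2.3]{DamDet}, using
determinants, when the additive Sylow $3$- and $7$-subgroups are both normal.

Three examples show that our hypotheses are needed (see Examples \ref{ex1},
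\ref{ex2} and \ref{ex3}). The last two also allow us to determine the sets of
primes for which the Hall theorems of \cite{Truman} and \cite[Theorem 2.6]{FT}
survive without the solubility of $(B,\circ)$ (see Theorem~\ref{hall}).

\section{Proof of the main result}

All groups, sets acted upon and skew braces are finite. For a skew brace
$B=(B,+,\circ)$ we put $\lambda_a(b)=-a+a\circ b$. A subgroup of $(B,+)$ is a
{\it left ideal} if every $\lambda_a$ preserves it, and a {\it sub-skew brace}
if it is also a subgroup of $(B,\circ)$; left ideals are sub-skew braces. A
{\it complement} of a sub-skew brace $I$ in $B$ is a sub-skew brace $H$ with
$B=I+H=I\circ H$ and $I\cap H=\{0\}$. If $I$ is a Hall $\pi'$-subgroup, its
complements are just the {\it Hall $\pi$-sub-skew braces}, that is, the
sub-skew braces of order $|B|_\pi$.

Throughout, $\pi$ is a set of primes and
\[
        \pi_0=\pi\cap\{2,3,7\}.
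\]
The group $\PSL_2(7)$ has no Hall $\pi$-subgroup if $\pi_0=\{2,7\}$. It has two
conjugacy classes of them, interchanged by $\PGL_2(7)$, if $\pi_0=\{2,3\}$,
and exactly one class in all other cases.

A group acts {\it affinely} on a group $V$ if it acts by maps
$v\mapsto u\alpha(v)$ with $u\in V$ and $\alpha\in\Aut(V)$. The automorphisms
$\alpha$ then define a second action, the {\it linear part}. A group acting on
a set $\Omega$ {\it normalises} a subgroup of $\Sym(\Omega)$ if its image in
$\Sym(\Omega)$ does. We write $v_p$ for the $p$-adic valuation, and recall that
$v_p(n!)<n/(p-1)$ for $n\geq1$.

\smallskip

In a $\pi$-separable group the Hall $\pi$-subgroups are conjugate, and every
$\pi$-subgroup lies in one of them (see \cite[Section 9.1]{Rob}). This is all
that is needed for the argument of \cite{Truman} and \cite{FT}, which we repeat
in order to reduce our problem to one about $(B,\circ)$.

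\begin{lem}\label{transfer}
Let $B$ be a skew brace with $\pi$-separable additive group, and let $S$ be a
left ideal of $\pi$-order. Then every Hall $\pi$-subgroup $Q$ of $(B,\circ)$ is
conjugate in $(B,\circ)$ to a sub-skew brace containing $S$.
\end{lem}
\begin{proof}
Put $G=(B,+)$. The $\pi$-separable group $Y=G\rtimes_\lambda Q$ acts on $G$ by
$(x,q)\cdot y=x+\lambda_q(y)$. Its subgroup $S\rtimes Q$ lies in a Hall
$\pi$-subgroup $R$, and $R=P\rtimes Q$, where $P=R\cap G$ is a Hall
$\pi$-subgroup of $G$ containing $S$. Since $Y=GR$, the $\pi$-subgroup
$\{(q,q):q\in Q\}$ lies in $gRg^{-1}$ for some $g\in G$. Comparing the orbits
of the point $g$ under these two groups, we find
$Q\circ g\subseteq g+P=g\circ\lambda_g^{-1}(P)$. Equality holds because
$|Q|=|P|$. So the additive subgroup $\lambda_g^{-1}(P)$ is a multiplicative
conjugate of $Q$, and it contains $\lambda_g^{-1}(S)=S$.
\end{proof}

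Hall subgroups of $(B,\circ)$ will be built by a classical argument (compare
\cite{Gross}). The {\it trace} of a subgroup $Q$ on a chief factor $M/N$ is
$(Q\cap M)N/N$.

\begin{lem}\label{classes}
For each factor $F$ of a chief series of a group $T$, let $\mathcal K_F$ be a
$T$-invariant $F$-conjugacy class of Hall $\pi$-subgroups of $F$. Then $T$ has
Hall $\pi$-subgroups whose trace on each $F$ lies in $\mathcal K_F$, and they
form a single conjugacy class of $T$.
\end{lem}
\begin{proof}
The condition on traces is preserved by conjugation. Let $M$ be the least
non-trivial term of the series, and let $U\in\mathcal K_M$. By induction there
is a Hall $\pi$-subgroup $K/M$ of $T/M$ with the required traces, unique up to
conjugacy. The Frattini argument gives $K=MN_K(U)$, so $N_M(U)/U$ is a normal
Hall $\pi'$-subgroup of $N_K(U)/U$. If $Q/U$ is a complement to it, then $Q$ is
as required. Any other such subgroup has a conjugate $Q_1$ with $Q_1M=K$ and
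$Q_1\cap M=U$. Then $Q_1/U$ is another complement, and so it is conjugate to
$Q/U$.
\end{proof}

We next restrict the chief factors that can occur. Recall Zsigmondy's theorem:
if $r$ is a prime and $m\geq2$, then $r$ has order $m$ modulo some prime,
unless $r^m=2^6$, or $m=2$ and $r+1$ is a power of $2$. Such a prime is called a
{\it primitive divisor} of $r^m-1$, and is larger than $m$. We need three facts
about a non-abelian simple group $L$. The orders, outer automorphism groups
and minimal degrees involved can be found in \cite[Chapter 5]{KL} and
\cite{Atlas}.

\begin{itemize}
\item[(F1)] $\Out(L)$ is soluble.
\item[(F2)] Some prime $p\geq5$ divides $|L|$ but not $|\Out(L)|$.
\item[(F3)] (Guralnick \cite{Gur}) If $L$ has a subgroup of prime-power index
$p^a>1$, then $(L,p^a)$ is one of $(\Alt(n),n)$,
$(\PSL_n(q),(q^n-1)/(q-1))$, $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$,
$(\PSU_4(2),27)$. Unless $L\simeq\PSL_2(7)$, the number $p^a$ is then the least
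index of a proper subgroup of $L$.
\end{itemize}

To check (F2), we may assume by Burnside's $p^aq^b$-theorem that $|\Out(L)|$
has a prime divisor at least $5$. Then $L$ is of Lie type over a field of order
$q=r^f$, with $r$ prime, and $|\Out(L)|$ divides $6df$, where $d$ is the number
of diagonal outer automorphisms. Here $d\leq4$ unless $L$ is linear or unitary
of dimension $n$, when $d=(n,q\mp1)$. Moreover $d|L|$ is divisible by a
cyclotomic value $\Phi_e(q)$ with $e\geq2$, and with $e\geq n$ in the linear and
unitary cases. As $d\geq5$ or $f\geq5$, we have $ef\geq5$ and $r^{ef}\neq2^6$. A
primitive divisor of $r^{ef}-1$ is then as required.

For soluble point stabilisers, the groups in the next lemma were determined by
Byott \cite{Byott}; see also the affine case of \cite{Bau}. We give a direct
proof of the form we need.

\begin{lem}\label{affine}
Let $V\neq0$ be an elementary abelian $p$-group, and let $T\leq\Hol(V)$ be a
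transitive subgroup whose linear part is faithful and irreducible. Then $T$ has
a transitive normal subgroup which is a direct power of $\PSL_2(7)$.
\end{lem}
\begin{proof}
Centralisers and commutators in $V$ refer to the linear part. Let $M$ be a
minimal normal subgroup of $T$. Its orbits on $V$ have a common length, which is
a power of $p$ greater than $1$. As $V$ is faithful and irreducible, $M$ is not
a $p$-group. Hence $M=S_1\times\dots\times S_k$, where the $S_i$ are isomorphic
to a non-abelian simple group $L$.

We use twice the following observation. Let $Y$ and $Z$ be subgroups
centralising each other, and let $YZ$ act affinely on a vector space $U$ which
is a completely reducible $Z$-module with $C_U(Z)=0$. Then $Y$ fixes a point of
$U$. Indeed, the class of the cocycle $y\mapsto y\cdot0$ in $H^1(Y,U)$ is fixed
by $Z$. But the $Z$-module $H^1(Y,U)$ is a section of a direct power of $U$, so
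this class is zero.

Taking $Y=M$ and $Z=C_T(M)$, and using Clifford's theorem, we get $C_T(M)=1$.
Next, $V$ is a direct sum of $T$-conjugate irreducible $M$-modules, and the
affine action of $M$ is the product of affine actions on these summands.
Suppose that two factors $S_i,S_j$ have non-trivial linear part on a summand
$U$. Then $C_U(S_i)=C_U(S_j)=0$. So $S_i$ fixes a point of $U$, which is unique
and therefore fixed by $M$. The summands being conjugate, the same argument
applies to all of them, and $M$ fixes a point of $V$, a contradiction. Thus
\[
        V=V_1\oplus\dots\oplus V_k,\qquad V_i=[V,S_i].
\]
For $j\neq i$ the group $S_i$ acts on $V_j$ by translations, hence trivially.
So the $M$-orbits on $V$ are the products of $S_i$-orbits on the $V_i$, and the
latter have $p$-power lengths. Let $p^a>1$ be the largest of these lengths, let
$|V_i|=p^e$, and let $O\leq\Out(S_1)$ be the group induced by $N_T(S_1)$. The
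number of $M$-orbits divides $|T:M|$, which divides $|O|^kk!$. Hence
$ek\leq ak+kv_p(|O|)+v_p(k!)$, and so
\begin{equation}\label{bound}
        e\leq a+v_p(|O|).
\end{equation}
Note also that $L$ embeds in $\GL_e(p)$.

Suppose that $L\not\simeq\PSL_2(7)$. The linear part of $S_1$ has a non-trivial
orbit on $V_1\setminus\{0\}$, so (F3) gives $p^a<p^e$. Thus $p$ divides $|O|$. If
$L=\PSL_n(q)$ and $p^a=(q^n-1)/(q-1)$, where $q=r^f$ with $r$ prime, then a
primitive divisor of $r^{fn}-1$ would be equal to $p$. This is impossible, since
$|\Out(L)|$ divides $2fn$. Now (F3) and Zsigmondy's theorem leave three cases.
In each of them $|\Out(L)|=p$, so $e=a+1$ and $O\neq1$.
\begin{itemize}
\item $L=\PSL_2(8)$ and $p^a=9$. This is impossible, as $7$ does not divide
$|\GL_3(3)|$.
\item $L=\PSL_2(q)$ and $p=2$, where $q=2^a-1$ is prime and $a\geq5$. An element
of order $q$ is conjugate to $(q-1)/2$ of its powers, so it has at least that
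many eigenvalues on $V_1$. Hence $a+1\geq2^{a-1}-1$, which is false.
\item $L=\Alt(2^a)$ and $p=2$, where $a\geq3$. Comparing the $3$-ranks of $L$ and
$\GL_{a+1}(2)$ gives $2\lfloor2^a/3\rfloor\leq a+1$, so $a=3$. Then $S_1$ induces
the whole of $\GL(V_1)\simeq\Alt(8)$. Since $N_T(S_1)$ preserves $V_1$, we get
$O=1$, a contradiction.
\end{itemize}
Therefore $L\simeq\PSL_2(7)$ and $p^a\in\{7,8\}$. As $e>1$, inequality
\eqref{bound} forces $p=2$ and $e\leq4$. The non-trivial irreducible
$\mathbb F_2L$-modules have dimensions $3$, $3$ and $8$, so $e=3$. Since $L$ has
no subgroup of index $2$ or $4$, each $S_i$ is transitive on $V_i$, and $M$ is
transitive on $V$.
\end{proof}

\begin{lem}\label{socle}
Let $X=AD$, where $A$ and $D$ are core-free maximal subgroups, and suppose that
the socle $W$ of $X$ is non-abelian. Then $X/W$ acts transitively on a set
$\Delta$, with point stabiliser $(A\cap D)W/W$, and normalises a soluble
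transitive subgroup of $\Sym(\Delta)$.
\end{lem}
\begin{proof}
Put $A_0=A\cap W$ and $D_0=D\cap W$, and let $\Delta$ be the set of double cosets
$A_0wD_0$ with $w\in W$. Since $X=AW=DW$, an element of $X/W$ can be written as
$aW=dW$ with $a\in A$ and $d\in D$; let it send $A_0wD_0$ to $A_0awd^{-1}D_0$.
This is a well-defined action. It is transitive because every element of $W$ has
the form $ad^{-1}$, and the stabiliser of $A_0D_0$ is $(A\cap D)W/W$.

We recall the structure of primitive groups (see \cite[Chapter 4]{DM}). We have
$C_X(W)=1$ and $W=L_1\times\dots\times L_n$, with all $L_i$ isomorphic to a simple
group $L$. A {\it strip} with {\it support} $J$ is a subgroup of
$\prod_{i\in J}L_i$ projecting isomorphically on each of these factors. The
subgroup $A_0$, and likewise $D_0$, is of one of two types:
\begin{itemize}
\item[(P)] $A$ permutes the $L_i$ transitively, and $A_0$ is the product of the
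proper subgroups $A\cap L_i$ of the $L_i$;
\item[(S)] $A_0$ is a direct product of strips, permuted transitively by $A$,
whose supports partition $\{1,\dots,n\}$ and have size at least $2$.
\end{itemize}

We claim that $\{1,\dots,n\}$ has a partition $J_1,\dots,J_s$, whose parts are
permuted transitively by $X$, with the following properties: if
$W_j=\prod_{i\in J_j}L_i$, then $A_0$ and $D_0$ are the products of their
intersections with the $W_j$, and $N_X(W_j)$ induces a soluble group on $J_j$.

If both subgroups have type (P), take singletons. So we may suppose that $A_0$
has type (S), with supports of size $\ell$. Choose $p$ as in (F2), put
$c=v_p(|L|)$, and let $\Sigma\leq\Sym(n)$ be the group induced by $X$ on the
$L_i$. As $|X|$ divides $|A||D|$, the number $|W|$ divides $|A_0||D_0||X/W|$.
Hence
\begin{equation}\label{strips}
        cn(1-1/\ell)-v_p(|D_0|)\leq v_p(|\Sigma|)<n/4.
\end{equation}
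In particular $D_0\neq1$.

Suppose that $D_0$ has type (S), with supports of size $m$. By symmetry let
$m\leq\ell$. By \eqref{strips} we have
$n(1-1/\ell-1/m)\leq v_p(|\Sigma|)<n/4$, so $m=2$. Then
$\Sigma\leq C_2\wr\Sym(n/2)$ and $v_p(|\Sigma|)<n/8$, which gives $\ell=2$. The two
families of supports are therefore $X$-invariant perfect matchings. The
connected components of their union are cycles or single edges, so they have
soluble automorphism groups, and we take them as the $J_j$.

Suppose that $D_0$ has type (P). Let $F_1,\dots,F_s$ be the strips of $A_0$, and
let $J_1,\dots,J_s$ be their supports. Consider the $W$-conjugates
$E=E_1\times\dots\times E_n$ of $D_0$. They are permuted transitively by $A$,
because $X=AD=WD$. For $i\in J_j$, let $\widehat E_i\leq F_j$ be the preimage of
$E_i$ under the projection $F_j\to L_i$. As $E$ varies, the $\widehat E_i$ run
independently over $F_j$-conjugacy classes $\mathcal C_i$, and
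$|\mathcal C_i|>1$ since $1<E_i<L_i$. The number of pairs $\{i,i'\}$ with
$\widehat E_i=\widehat E_{i'}$ is preserved by $A$, so it does not depend on $E$.
Choose $E$ so that $\widehat E_i=\widehat E_{i'}$ whenever
$\mathcal C_i=\mathcal C_{i'}$. If $\mathcal C_i=\mathcal C_{i'}$ for some
$i\neq i'$, changing $E_i$ alone would lower this number. Thus the classes
$\mathcal C_i$ are distinct. Now $N_A(F_j)$ permutes the $\mathcal C_i$ with
$i\in J_j$ as it permutes their indices, so its action on $J_j$ factors through a
subgroup of $\Out(F_j)$. Since $N_X(W_j)=WN_A(F_j)$, the claim follows from (F1).

Put $K=\bigcap_jN_X(W_j)$. By the claim and (F1), the group $K/W$ is soluble.
Moreover $\Delta=\Delta_1\times\dots\times\Delta_s$, where $\Delta_j$ is the set of
$(A\cap W_j,D\cap W_j)$-double cosets in $W_j$. The formula
$awd^{-1}=(awa^{-1})(ad^{-1})$ shows that $X$ preserves this product
decomposition, permuting the $\Delta_j$ as it permutes the $W_j$. Let $K_j$ be the
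group induced by $K$ on $\Delta_j$. Then $U=K_1\times\dots\times K_s$ is a soluble
subgroup of $\Sym(\Delta)$ normalised by $X$. All the $K_j$ have the same number
$\rho$ of orbits, and $X/K\leq\Sym(s)$ permutes transitively the $\rho^s$ orbits of
$U$. So $\rho^s$ divides $s!$, whence $\rho=1$ and $U$ is transitive.
\end{proof}

\begin{lem}\label{cover}
Let $T$ act transitively on $\Omega$ and normalise a transitive subgroup $V$ of
$\Sym(\Omega)$. Let $T^*$ be the stabiliser of a point $\omega$ in $X=V\rtimes T$.
Then $X=T^*T=T^*V=TV$ and $T^*\cap T=T_\omega$. Moreover $T^*$ maps onto $T$, and
acts transitively and affinely on $V$ with point stabiliser $T_\omega$.
\end{lem}
\begin{proof}
The factorisations follow from the transitivity of $T$ and $V$, and they give
$T^*/(T^*\cap V)\simeq T$. The group $X$ acts affinely on $V$ by
$(vt)\cdot u=vtut^{-1}$, and the stabiliser of $1$ is $T$. Since $X=T^*T$, the
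restriction of this action to $T^*$ is as stated.
\end{proof}

Let $\X$ be the class of groups each of whose composition factors is a
$\pi$-group, a $\pi'$-group or $\PSL_2(7)$. It contains the soluble groups. As
the proper subgroups of $\PSL_2(7)$ are soluble, it is closed under subgroups, as
well as under quotients and extensions.

\begin{prop}\label{tri}
Let $X=AD=AV=DV$, where $A,D\leq X$ and $V\trianglelefteq X$. If $V$ and $A\cap D$
lie in $\X$, then so does $X$. In particular, if $B$ is a skew brace with
$\pi$-separable additive group, then $(B,\circ)\in\X$.
\end{prop}
\begin{proof}
We argue first for soluble $V$ and then in general; the reductions are the same
in both cases. Take a counterexample with $|X|$ minimal and, subject to this,
with $|A|+|D|$ maximal. Neither $A$ nor $D$ lies in $\X$. So both are proper
subgroups, and $V\neq1$.

Suppose that $A<A_1<X$. Put $D_1=A_1\cap D$, $V_1=A_1\cap V$, $X_1=D_1V_1$ and
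$A_2=A\cap X_1$. Dedekind's law gives $A_1=AD_1=AV_1$, and then
$X_1=A_2D_1=A_2V_1=D_1V_1$. Also $A_2\cap D_1=A\cap D$. By minimality $X_1\in\X$,
so $A_1\cap D\in\X$. We could then replace $A$ by $A_1$, against our choice. Thus
$A$ is maximal, and so is $D$ by symmetry.

Suppose that $A$ contains a minimal normal subgroup $N$ of $X$. Since
$A\cap DN=(A\cap D)N$, minimality gives $X/N\in\X$, so $N\notin\X$. Hence
$N\cap V=1$, and $N\cap D$ is normal in $DV=X$. As $N\not\leq A\cap D$, we get
$N\cap D=1$. Now $D\cap NV$ embeds in $NV/N\simeq V$ and maps onto
$NV/V\simeq N$. So $N\in\X$, a contradiction. Thus $A$ is core-free, and so is $D$.

Let $W$ be the socle of $X$. If $W$ is abelian, then it is a self-centralising
minimal normal subgroup complemented by $A$ and by $D$. The action of $D$ on the
cosets of $A$ is then a transitive affine action on $W$, with faithful
irreducible linear part and point stabiliser $A\cap D$. By Lemma~\ref{affine},
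$D=M(A\cap D)$ for some normal subgroup $M\in\X$ of $D$. So $D\in\X$, a
contradiction. This completes the proof for soluble $V$, since $W$ is abelian in
that case.

Now let $W$ be non-abelian. Its simple factors are isomorphic and one of them lies
in $V$, so $W\in\X$. By Lemma~\ref{socle}, the group $X/W$ has a transitive action,
with point stabiliser in $\X$, in which it normalises a soluble transitive group
$U$. By Lemma~\ref{cover}, the soluble case applies to $U\rtimes(X/W)$. Hence
$X/W\in\X$, and so $X\in\X$, a contradiction.

For the last assertion take $X=(B,+)\rtimes_\lambda(B,\circ)$, with $V=(B,+)$,
$A=\{(0,b):b\in B\}$ and $D=\{(b,b):b\in B\}$.
\end{proof}

It remains to deal with $\PSL_2(7)$, and here the Hall left ideal comes into play.
The next lemma provides a substitute for the additive quotient when the left ideal
is not normal.

\begin{lem}\label{pigroup}
Let $T$ act on a set $\Omega$ whose size is a $\pi$-number. Suppose that $T$
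normalises a transitive $\pi$-separable subgroup $G$ of $\Sym(\Omega)$ whose point
stabilisers are $\pi'$-groups. Then $T$ normalises a transitive $\pi$-subgroup of
$\Sym(\Omega)$.
\end{lem}
\begin{proof}
We use induction on $|\Omega|$, and may assume that $|\Omega|>1$. The orbits of
$O_{\pi'}(G)$ have length dividing $|\Omega|$, so $O_{\pi'}(G)=1$. Hence
$U=O_\pi(G)$ is non-trivial; it is semiregular and normalised by $T$. The
hypotheses are inherited by the actions of $T$ and $G$ on the set
$\overline\Omega$ of $U$-orbits. So $T$ normalises a transitive $\pi$-subgroup
$\overline V$ of $\Sym(\overline\Omega)$. The centraliser of $U$ in $\Sym(\Omega)$ is
isomorphic to $U\wr\Sym(\overline\Omega)$, and its base group is transitive on each
$U$-orbit. The preimage of $\overline V$ in this centraliser is a transitive
$\pi$-group normalised by $T$.
\end{proof}

\begin{lem}\label{square}
Let $t$ be an element of odd prime order $r$ of a group $T$, and suppose that $t$
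is conjugate to $t^{-1}$. If $T$ acts by automorphisms on an $r'$-group $V$, then
$|V:C_V(t)|$ is a square.
\end{lem}
\begin{proof}
We use the standard properties of coprime action (see \cite[Section 8.2]{KS}). Let
$p$ be a prime dividing $|V|$, and let $P$ be a $t$-invariant Sylow $p$-subgroup of
$V$. Then $|P:C_P(t)|$ is the $p$-part of $|V:C_V(t)|$. Let $g\in T$ invert $t$. As
$P^g$ is also $t$-invariant, it is conjugate to $P$ under $C_V(t)$. So some
$h\in V\rtimes T$ inverts $t$ and normalises $P$. Take a characteristic series of
$P$ with elementary abelian factors $U$. Then $|P:C_P(t)|$ is the product of the
numbers $|U:C_U(t)|$. On $U\otimes\overline{\mathbb F}_p$ the element $t$ is
diagonalisable, and $h$ interchanges its eigenspaces for $\zeta$ and $\zeta^{-1}$.
Since $r$ is odd, $\zeta\neq\zeta^{-1}$ for every eigenvalue $\zeta\neq1$. Thus
$U/C_U(t)$ has even dimension.
\end{proof}

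\begin{prop}\label{parity}
Let $T$ act transitively and affinely on a $\pi$-group $V$, and suppose that the
stabiliser $H$ of the identity is a $\pi'$-group. Let $M/N=S_1\times\dots\times S_k$
be a chief factor of $T$ with $S_i\simeq\PSL_2(7)$. Then $\pi_0\neq\{2,7\}$, and if
$\pi_0=\{2,3\}$, then $N_T(S_1)$ induces only inner automorphisms on $S_1$.
\end{prop}
\begin{proof}
Take a counterexample with $|T|$ minimal. Put $r=3$ if $\pi_0=\{2,7\}$, and $r=7$ if
$\pi_0=\{2,3\}$. In the second case $N_T(S_1)$ induces $\PGL_2(7)$ on $S_1$. So in
both cases the elements of order $r$ of $S_1$ are conjugate to their inverses in
$T/N$. Note that $H$ is a Hall $\pi'$-subgroup of $T$, acting on $V$ by
automorphisms.

We first show that $N$ is a $\pi$-group. Otherwise $H\cap N$ contains a non-trivial
Sylow subgroup $R_0$ of $N$. The fixed points of $R_0$ form a subgroup $V_0$ of $V$,
on which $T_0=N_T(R_0)/R_0$ acts affinely. If $g\cdot1\in V_0$, then
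$g^{-1}R_0g\leq H\cap N$, so $gh\in N_T(R_0)$ for some $h\in H\cap N$ by Sylow's
theorem. Hence $T_0$ is transitive on $V_0$, and its point stabilisers are
$\pi'$-groups. By the Frattini argument $T_0$ maps onto $T/N$, so it is a smaller
counterexample. This is a contradiction.

It follows that every point stabiliser in $M$ is a Sylow $r$-subgroup of $M$. Put
$R=H\cap M$. Then $R$ maps isomorphically onto a Sylow $r$-subgroup of $M/N$, so we
may choose $t\in R$ of order $r$ with $\bar t=tN\in S_1$. Every $M$-orbit on $V$ is
isomorphic to the coset space $M/R$. Hence the proportion of points of $V$ fixed by
$t$ is
\[
        \frac{|C_V(t)|}{|V|}=\frac{|t^M\cap R|}{|t^M|}.
\]
If $u\in M$ has order $r$, then Sylow's theorem in $N\langle u\rangle$ shows that
all elements of order $r$ in $uN$ are conjugate under $N$. Therefore $t$ is
conjugate to $t^{-1}$ in $T$, and
\[
        |t^M|=|N:C_N(t)|\,|\bar t^{\,S_1}|,\qquad
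        |t^M\cap R|=|\bar t^{\,S_1}\cap\langle\bar t\rangle|.
\]
The class $\bar t^{\,S_1}$ has $56$ elements if $r=3$, two of which lie in
$\langle\bar t\rangle$. It has $24$ elements if $r=7$, three of which lie in
$\langle\bar t\rangle$. Thus
\[
        \frac{|V:C_V(t)|}{|N:C_N(t)|}=
        \begin{cases}28,&r=3,\\ 8,&r=7.\end{cases}
\]
But $T$ acts by automorphisms on the $r'$-groups $V$ and $N$, through the linear
part and by conjugation respectively. By Lemma~\ref{square} both indices are
squares, a contradiction.
\end{proof}

\begin{theo}\label{main}
Let $B=(B,+,\circ)$ be a finite skew brace whose additive group is $\pi$-separable,
and let $I$ be a left ideal which is a Hall $\pi'$-subgroup of $(B,+)$. Then every
left ideal $S$ of $\pi$-order is contained in a complement of $I$ in $B$. In
particular, $I$ has a complement.
\end{theo}
\begin{proof}
Put $T=(B,\circ)$. By Lemmas \ref{transfer} and \ref{classes}, it is enough to find a
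$T$-invariant class of Hall $\pi$-subgroups in every chief factor $F$ of $T$. This
is clear if $F$ is a $\pi$-group or a $\pi'$-group. By Proposition~\ref{tri} we may
therefore suppose that $F=S_1\times\dots\times S_k$ with $S_i\simeq\PSL_2(7)$.

Let $\Omega$ be the set of cosets $g+I=g\circ I$. Both groups of $B$ act
transitively on $\Omega$ by left translations, with point stabiliser $I$. The
identity
\[
        b\circ(x+g)=(b+\lambda_b(x)-b)+b\circ g
\]
shows that $T$ normalises the image of $(B,+)$ in $\Sym(\Omega)$. By
Lemma~\ref{pigroup}, it also normalises a transitive $\pi$-subgroup $V$. By
Lemma~\ref{cover}, some group $T^*$ mapping onto $T$ acts transitively and affinely
on $V$, with point stabiliser the $\pi'$-group $(I,\circ)$. Regarding $F$ as a chief
factor of $T^*$, we obtain from Proposition~\ref{parity} that
\begin{equation}\label{key}
\pi_0\neq\{2,7\},\ \text{ and if $\pi_0=\{2,3\}$ then $N_T(S_1)$ acts on $S_1$ by
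inner automorphisms.}
\end{equation}

If $\pi_0\neq\{2,3\}$, then each $S_i$, and hence $F$, has exactly one class of Hall
$\pi$-subgroups, and this class of $F$ is $T$-invariant. If $\pi_0=\{2,3\}$, let
$\mathcal K_1$ be either of the two classes of Hall $\pi$-subgroups of $S_1$. By
\eqref{key} it is invariant under $N_T(S_1)$, so it has exactly one $T$-conjugate
$\mathcal K_i$ in each $S_i$. The subgroups $U_1\times\dots\times U_k$ with
$U_i\in\mathcal K_i$ form a $T$-invariant class of Hall $\pi$-subgroups of $F$.
\end{proof}

\begin{cor}\label{normal}
Let $B$ be a finite skew brace and let $I$ be a Hall subgroup of $(B,+)$. Suppose
that either $I$ is normal in $(B,+)$, or $I$ is a left ideal and $(B,+)$ is soluble.
Then every left ideal of order prime to $|I|$ lies in a complement of $I$ in $B$.
\end{cor}
\begin{proof}
Let $\pi$ be the set of primes not dividing $|I|$. In both cases $(B,+)$ is
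$\pi$-separable, and a normal Hall subgroup is characteristic, hence a left ideal.
\end{proof}

The proof of Theorem~\ref{main} also yields the conjugacy part.

\begin{theo}\label{conj}
Let $B$ and $I$ be as in Theorem~\ref{main}. Any two complements of $I$ in $B$ are
conjugate in $(B,+)$. They fail to be all conjugate in $(B,\circ)$ if and only if
$\pi_0=\{2,3\}$ and $\PSL_2(7)$ is a composition factor of $(B,\circ)$.
\end{theo}
\begin{proof}
The first assertion holds because $(B,+)$ is $\pi$-separable. By
Lemma~\ref{transfer}, every class of Hall $\pi$-subgroups of $(B,\circ)$ contains a
complement of $I$ in $B$, so we must decide when there is just one class. Outside
the stated case, each chief factor of $(B,\circ)$ has a single class of Hall
$\pi$-subgroups, and then so does $(B,\circ)$ by Lemma~\ref{classes}. In the stated
case, the two choices of $\mathcal K_1$ above give two different invariant classes in
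some chief factor. By Lemma~\ref{classes} they give non-conjugate Hall
$\pi$-subgroups of $(B,\circ)$.
\end{proof}

\begin{rem}
Even for ideals, one cannot ask for the same conjugating element in both groups. On
the non-abelian group of order $21$ put $x+y=xy$ and $x\circ y=yx$. All seven
subgroups $H$ of order $3$ are complements of the ideal of order $7$. If the additive
and multiplicative conjugates of $H$ by $x$ agree, then $x^2$ normalises $H$, so
$x\in H$.
\end{rem}

\begin{cor}\label{three}
Let $B$ be a finite skew brace with soluble additive group. If some Sylow
$3$-subgroup of $(B,+)$ is a left ideal, then $(B,\circ)$ is soluble.
\end{cor}
\begin{proof}
Let $L$ be a non-abelian composition factor of $(B,\circ)$. Proposition~\ref{tri},
with $\pi$ consisting of one prime divisor of $|L|$, gives $L\simeq\PSL_2(7)$. This
contradicts \eqref{key} when $\pi$ is the set of all primes other than $3$.
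\end{proof}

Our first example shows that $\pi$-separability cannot be omitted from
Theorem~\ref{main}, even if $I$ is normal in $(B,\circ)$ and has a complement in each
of the two groups.

\begin{ex}\label{ex1}
Let $G=\Sym(7)$, let $A=\Sym(5)\times\Sym(2)$ be the stabiliser of an unordered pair,
and let $F\leq G$ be a Frobenius group of order $21$. Then $F$ is regular on unordered
pairs, so every $x\in G$ is uniquely of the form $af$ with $a\in A$ and $f\in F$. The
usual operations attached to an exact factorisation, $x+y=xy$ and $x\circ y=ayf$,
define a skew brace $B$ with $(B,\circ)\simeq A\times F$ and $\lambda_x(y)=f^{-1}yf$.
Thus $I=O_7(F)$ is a Hall left ideal, and it is normal in $(B,\circ)$. Both groups have
subgroups of index $7$. A complement of $I$ in $B$ would contain $A$, which is a normal
$7'$-subgroup of $(B,\circ)$. It would then be a subgroup of order $720$ of $\Sym(7)$
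containing the maximal subgroup $A$ of order $240$. So $I$ has no complement in $B$.
\end{ex}

The other two examples have soluble additive group and insoluble multiplicative group.
The first skew brace of this kind was found in \cite{DFT}. Since we need further
properties, we construct ours directly, using the Kaloujnine--Krasner embedding into a
wreath product.

\begin{lem}\label{build}
Let $Y$ act transitively on $\Omega$ with point stabiliser $E$, and normalise a
transitive subgroup $V$ of $\Sym(\Omega)$. Then there is a skew brace with additive
group $E\wr_\Omega V$ whose multiplicative group maps onto $Y$.
\end{lem}
\begin{proof}
Let $E$ act on the set $Y$ by right multiplication, and identify its orbits with the
points of $\Omega$. Its centraliser in $\Sym(Y)$ is $E\wr\Sym(\Omega)$, and contains
the left regular representation of $Y$. The preimage $G=E\wr_\Omega V$ of $V$ is
transitive on $Y$ and is normalised by this representation. By Lemma~\ref{cover}, some
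regular subgroup of $\Hol(G)$ maps onto $Y$. Every regular subgroup of $\Hol(G)$ is the
multiplicative group of a skew brace with additive group $G$
(see \cite[Theorem 4.2]{GV}).
\end{proof}

\begin{ex}\label{ex2}
Let $L=\GL_3(2)\simeq\PSL_2(7)$ and $U=\mathbb F_2^3$. It is well known that $L$ has a
transitive affine action $u\mapsto gu+\delta(g)$ on $U$, whose point stabiliser $F$ is
non-abelian of order $21$ (see \cite{Byott}). This action normalises the translation
group. Lemma~\ref{build} gives a skew brace $B$ with soluble additive group $F\wr U$
such that $(B,\circ)$ maps onto $L$.

If $\pi_0=\{2,7\}$, then $(B,\circ)$ has no Hall $\pi$-subgroup. So the Sylow
$3$-sub-skew braces of $B$, which exist by \cite{Truman}, have no complement. Hence
Theorem~\ref{main} fails if $I$ is only assumed to be a sub-skew brace.

On the other hand, $(B,+)$ has a normal Sylow $7$-subgroup $I$. It is not an ideal,
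since $L$ has no normal Sylow $7$-subgroup. By Corollary~\ref{normal} it has
complements, and by Theorem~\ref{conj} they are not all conjugate in $(B,\circ)$.
\end{ex}

\begin{ex}\label{ex3}
Keep the notation of Example~\ref{ex2}, and let $U^*$ be the dual of $U$. Then
$Z=U\oplus U^*$ is a module for $\Gamma=\Aut(L)\simeq\PGL_2(7)$, the inverse-transpose
automorphism interchanging the summands. Put $Y=Z\rtimes\Gamma$ and $Y_1=Z\rtimes L$,
and write $\bar y$ for the image in $\Gamma$ of $y\in Y$. The rule
\[
        \bigl((u,u^*)g\bigr)\cdot w=gw+(\delta(g),u^*)
\]
defines a transitive affine action of $Y_1$ on $Z$, with soluble point stabiliser
$E=U\rtimes F$. Let $\Omega\simeq Y/E$ be the induced $Y$-set. Its points are the
classes $[y,w]$ of pairs in $Y\times Z$, where $[yy_1,w]=[y,y_1\cdot w]$ for
$y_1\in Y_1$. For $z\in Z$ put
\[
        \theta_z[y,w]=[y,w+\bar y^{-1}z].
\]
This is well defined because $y_1$ has linear part $\bar y_1$, and
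$y\theta_zy^{-1}=\theta_{\bar yz}$ for all $y\in Y$. So the $\theta_z$ form a
semiregular group with two orbits, normalised by $Y$. Its centraliser
$V\simeq Z\wr C_2$ in $\Sym(\Omega)$ is soluble, transitive and normalised by $Y$.

Lemma~\ref{build} now gives a skew brace with soluble additive group whose
multiplicative group maps onto $\PGL_2(7)$. As $\PGL_2(7)$ has no subgroup of index
$7$, this skew brace has no Hall $\pi$-sub-skew brace when $\pi_0=\{2,3\}$.
\end{ex}

We close with the exact range of Hall's theorem under hypotheses on the additive group
alone.

\begin{theo}\label{hall}
For a set of primes $\pi$ the following are equivalent.
\begin{itemize}
\item[\textnormal{(i)}] The set $\pi\cap\{2,3,7\}$ is neither $\{2,3\}$ nor $\{2,7\}$.
\item[\textnormal{(ii)}] In every finite skew brace with $\pi$-separable additive
group, each left ideal of $\pi$-order lies in a Hall $\pi$-sub-skew brace, and any two
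Hall $\pi$-sub-skew braces are conjugate in each of the two groups.
\item[\textnormal{(iii)}] Every finite skew brace with soluble additive group has a
Hall $\pi$-sub-skew brace.
\end{itemize}
\end{theo}
\begin{proof}
Assume (i), and let $(B,+)$ be $\pi$-separable. By Proposition~\ref{tri}, every chief
factor of $(B,\circ)$ has exactly one class of Hall $\pi$-subgroups. By
Lemma~\ref{classes} the same holds for $(B,\circ)$, and (ii) follows from
Lemma~\ref{transfer}. Clearly (ii) implies (iii), and Examples \ref{ex2} and \ref{ex3}
show that (iii) implies (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP} {\sc A. Ballester-Bolinches -- P. P\'erez-Altarriba -- V.
P\'erez-Calabuig}: ``On finite trifactorised groups and Sylow and Hall theorems for
skew braces'', arXiv:2606.24977 (2026).

\bibitem{Bau} {\sc B. Baumeister}: ``Factorizations of primitive permutation groups'',
{\it J. Algebra} 194 (1997), 631--653.

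\bibitem{Byott} {\sc N.P. Byott}: ``On insoluble transitive subgroups in the holomorph
of a finite soluble group'', {\it J. Algebra} 638 (2024), 1--31.

\bibitem{Atlas} {\sc J.H. Conway -- R.T. Curtis -- S.P. Norton -- R.A. Parker -- R.A.
Wilson}: ``Atlas of Finite Groups'', {\it Clarendon Press}, Oxford (1985).

\bibitem{DamSZ} {\sc M. Damele}: ``A Schur--Zassenhaus theorem for finite skew
braces'', arXiv:2606.29295 (2026).

\bibitem{DamDet} {\sc M. Damele}: ``Determinant characters and multiplicative
solubility of finite skew braces'', arXiv:2610.28420 (2026).

\bibitem{DFT} {\sc M. Di Matteo -- M. Ferrara -- M. Trombetti}: preprint giving a
counterexample to Byott's conjecture (2026); see the introduction of \cite{DamDet}.

\bibitem{DM} {\sc J.D. Dixon -- B. Mortimer}: ``Permutation Groups'', {\it Springer},
New York (1996).

\bibitem{FT} {\sc M. Ferrara -- M. Trombetti}: ``The Schur--Zassenhaus Theorem and
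Sylow's Third Theorem for finite skew braces'', arXiv:2606.30453 (2026).

\bibitem{Gross} {\sc F. Gross}: ``On the existence of Hall subgroups'',
{\it J. Algebra} 98 (1986), 1--13.

\bibitem{GV} {\sc L. Guarnieri -- L. Vendramin}: ``Skew braces and the Yang--Baxter
equation'', {\it Math. Comp.} 86 (2017), 2519--2534.

\bibitem{Gur} {\sc R.M. Guralnick}: ``Subgroups of prime power index in a simple
group'', {\it J. Algebra} 81 (1983), 304--311.

\bibitem{KL} {\sc P. Kleidman -- M. Liebeck}: ``The Subgroup Structure of the Finite
Classical Groups'', {\it Cambridge University Press}, Cambridge (1990).

\bibitem{KS} {\sc H. Kurzweil -- B. Stellmacher}: ``The Theory of Finite Groups'',
{\it Springer}, New York (2004).

\bibitem{RY} {\sc N. Rathee -- M.K. Yadav}: ``Skew brace extensions, second cohomology
and complements'', arXiv:2601.12371 (2026).

\bibitem{Rob} {\sc D.J.S. Robinson}: ``A Course in the Theory of Groups'',
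{\it Springer}, New York (1996).

\bibitem{Truman} {\sc P.J. Truman}: ``Analogues of Sylow's first theorem, Cauchy's
theorem and Hall's theorem for skew braces'', {\it Bull. Lond. Math. Soc.} 58 (2026),
e70529.

\end{thebibliography}
\end{document}
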